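\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ip{\langle\cdot,\cdot\rangle}
\newcommand\ggo{\mathfrak g}
\newcommand\hh{\mathfrak h}
\newcommand\zz{\mathfrak z}
\newcommand\aaa{\mathfrak a}
\newcommand\aff{\mathfrak{aff}}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ad{\operatorname{ad}}
\newcommand\Span{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Invariant conformal Killing-Yano 2-forms in dimension five]{Invariant conformal Killing-Yano 2-forms in dimension five: a short proof of the Herrera--Origlia classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
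Herrera and Origlia classified the $5$-dimensional metric Lie algebras with center of dimension at least two that carry a strict conformal Killing-Yano (CKY) $2$-form. We give a short, self-contained proof of their theorem. In dimension five the CKY equation amounts to a commutation relation and one matrix identity. When the center is large, the first forces most brackets to vanish and the second determines the others. The same criterion yields their companion classification, where the associated vector is central, without any list of $4$-dimensional Lie algebras. It also gives the space of all CKY $2$-forms without computer algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n$, with Levi-Civita connection $\nabla$. The \emph{conformal Killing-Yano} (CKY) $p$-forms of $M$ are the solutions $\eta$ of
\[
\nabla_X\eta=\frac1{p+1}\,\iota_X\mathrm d\eta-\frac1{n-p+1}\,X^*\wedge\mathrm d^*\eta\qquad\text{for all vector fields }X,
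\]
where $X^*=g(X,\cdot)$. The co-closed solutions are the \emph{Killing-Yano} (KY) forms, and the others are called \emph{strict}. These notions go back to Yano \cite{Yano}, Tachibana \cite{Tachibana} and Kashiwada \cite{Kashiwada}. The basic example of a strict CKY $2$-form is the fundamental form of a Sasakian manifold \cite{Semmelmann}.

For left invariant forms on a Lie group the equation becomes algebraic. Barberis, Dotti and Santill\'an \cite{BDS} considered KY $2$-forms in this setting. CKY $2$-forms were then treated in dimension three in \cite{ABD}, in dimension four in \cite{ABM}, and on $2$-step nilpotent groups in \cite{dBM}. Andrada and Dotti \cite{AD} showed that invariant strict CKY $2$-forms exist only in odd dimension. They also described, by means of central extensions, those whose co-differential is dual to a central vector.

Dimension five was studied by Herrera and Origlia \cite{HO}; see also their survey \cite{Survey}. Their main theorem \cite[Theorem 5.4]{HO} concerns Lie algebras whose center $\zz$ has dimension greater than one. It says that a strict CKY $2$-form exists only on $L_{5,9}$, $\RR^2\times\mathfrak{su}(2)$ and $\RR^2\times\mathfrak{sl}(2,\RR)$, and it lists the metrics and the forms. Their proof starts from the results of \cite{AD} and expands the CKY equation into seven identities for the bracket. It then excludes $\dim\zz=3$ and solves the identities for the structure constants. For existence, the solution has to be tested against the seven identities again.

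Our goal is a simpler proof of this theorem. Let $T$ be the skew-symmetric endomorphism corresponding to the form, $\xi$ its associated vector, and $\hh=\xi^\perp$. We show that in dimension five the CKY equation splits into two conditions: $T$ commutes with the connection projected to $\hh$, and one matrix identity holds on $\hh$. If $\dim\zz>1$, then $\hh=\zz\oplus T\zz$, and the first condition makes the projected connection vanish. The four blocks of the matrix identity then give the classification and the existence of the examples together. The only tools are the Koszul formula and products of $2\times2$ matrices.

The second classification of Herrera and Origlia \cite[Theorem 3.2]{HO} assumes that $\xi$ is central. It rests on \cite{AD}, on \cite{ABM}, and on the classifications of Ovando \cite{Ov} and Herrera \cite{Herrera}. We prove it directly as well, using in addition only the theorems of Lie and Levi. The results themselves are due to the authors just cited, and we indicate along the way which steps are borrowed. We also correct one coefficient and remove two repetitions in the tables of \cite{HO} (Remarks \ref{misprint} and \ref{dictionary}).

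The paper is arranged as follows. Section 2 contains the criterion (Proposition \ref{criterion}). Section 3 completes the proof of the main theorem (Theorem \ref{main}). Section 4, which is independent of Section 3, treats the central case (Theorem \ref{central}). In Section 5 we determine all CKY $2$-forms on the metric Lie algebras obtained.

\section{CKY tensors on metric Lie algebras}

\subsection{The left invariant CKY condition}
Let $(\ggo,\ip)$ be a real metric Lie algebra. Its Levi-Civita connection is given by
\begin{equation}\label{koszul}
2\la\nabla_xy,u\ra=\la[x,y],u\ra-\la[y,u],x\ra+\la[u,x],y\ra .
\end{equation}
Each $\nabla_x$ is skew-symmetric, and $\nabla_xy-\nabla_yx=[x,y]$. We identify a $2$-form $\omega=\la T\cdot,\cdot\ra$ with the skew-symmetric endomorphism $T$. Then $\nabla_xT$ is the commutator $[\nabla_x,T]$, which is again skew-symmetric.

We use the CKY equation in its standard symmetrized form \cite{Tachibana,Semmelmann}: $T$ is a \emph{CKY tensor} with \emph{associated vector} $\xi$ if
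\begin{equation}\label{cky}
(\nabla_xT)y+(\nabla_yT)x=2\la x,y\ra\xi-\theta(x)y-\theta(y)x\qquad(x,y\in\ggo),
\end{equation}
where $\theta=\la\xi,\cdot\ra$. The vector $\xi$ depends linearly on $T$, and $T$ is strict exactly when $\xi\ne0$. We rescale strict tensors so that $\|\xi\|=1$.

Parts (ii) and (iii) of the next lemma are due to Andrada and Dotti \cite[Section 4]{AD}. We include a proof.

\begin{lem}\label{basic}
Let $T$ be a skew-symmetric endomorphism of $\ggo$.
\begin{enumerate}
\item[(i)] If $v$ is an eigenvector of $T^2$, then $\la(\nabla_xT)v,Tv\ra=0$ for all $x$.
\item[(ii)] If $T$ is CKY with associated vector $\xi$, then $T\xi=0$.
\item[(iii)] If moreover $\xi\neq0$, then $\ker T=\RR\xi$ and $\nabla_\xi\xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The expression equals $\la\nabla_xTv,Tv\ra+\la\nabla_xv,T^2v\ra$, and $\nabla_x$ is skew-symmetric.

(ii) By \eqref{cky}, $(\nabla_vT)v=\|v\|^2\xi-\theta(v)v$ for all $v$. If $v$ is an eigenvector of $T^2$, pairing with $Tv$ gives $\la\xi,Tv\ra=0$. Such vectors span $\ggo$.

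(iii) For $v\in\ker T$ the same identity reads $-T\nabla_vv=\|v\|^2\xi-\theta(v)v$. If $v\perp\xi$, pairing with $\xi$ gives $v=0$. If $v=\xi$, we find $\nabla_\xi\xi\in\ker T\cap\xi^\perp=0$.
\end{proof}

\subsection{The CKY condition in dimension five}
Fix a unit vector $\xi$ and put $\hh=\xi^\perp$. For $x\in\hh$, let $\nabla^\hh_x:\hh\to\hh$ be $\nabla_x$ followed by the orthogonal projection onto $\hh$. By \eqref{koszul}, $\nabla_\xi\xi=0$ is equivalent to $[\xi,\hh]\subset\hh$. When this holds, define endomorphisms of $\hh$ by
\[
D=\ad_\xi|_\hh,\qquad \la\Omega x,y\ra=\theta([x,y]),\qquad P=D^t+\Omega,\qquad K=D-P .
\]
Both $\Omega$ and $K$ are skew-symmetric, and \eqref{koszul} gives
\begin{equation}\label{nablaxi}
\nabla_\xi x=\tfrac12Kx,\qquad \nabla_x\xi=\nabla_\xi x-Dx=-\tfrac12Kx-Px\qquad(x\in\hh).
\end{equation}

\begin{prop}\label{criterion}
Let $\dim\ggo=5$. A skew-symmetric endomorphism $T$ is a CKY tensor with associated unit vector $\xi$ if and only if
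\begin{enumerate}
\item[(i)] $T\xi=0$ and $\nabla_\xi\xi=0$;
\item[(ii)] $\nabla^\hh_x$ commutes with $T|_\hh$ for every $x\in\hh$;
\item[(iii)] $KT+2TP=-2I$ on $\hh$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (i) is necessary by Lemma \ref{basic}, so we assume it. Then \eqref{cky} holds for the pair $(\xi,\xi)$. For a pair $(\xi,x)$ with $x\in\hh$ it reads
\[
(\nabla_\xi T)x+(\nabla_xT)\xi=-x .
\]
By \eqref{nablaxi} the left side is $\frac12(KT-TK)x+T(\frac12K+P)x$. So this case is exactly (iii), which we now assume too.

Let $x,y\in\hh$. The displayed equation gives
\[
\la(\nabla_xT)y,\xi\ra=-\la(\nabla_xT)\xi,y\ra=\la x,y\ra+\la(\nabla_\xi T)x,y\ra .
\]
Symmetrizing in $x,y$ shows that the $\xi$-component of \eqref{cky} holds automatically. The $\hh$-component says that the trilinear form
\[
\psi(x,y,u)=\la(\nabla_xT)y,u\ra=\la[\nabla^\hh_x,T]y,u\ra\qquad(x,y,u\in\hh)
\]
is skew-symmetric in $x,y$, that is, alternating. Condition (ii) says that $\psi=0$, so it is sufficient.

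Conversely, let $T$ be CKY. Since $T|_\hh$ is invertible, $\hh$ has a basis $v_1,Tv_1,v_2,Tv_2$ with $v_1,v_2$ eigenvectors of $T^2$. Any three of these four vectors include a pair $v_i,Tv_i$, and $\psi(\cdot,v_i,Tv_i)=0$ by Lemma \ref{basic}(i). As $\psi$ is alternating, it vanishes.
\end{proof}

Condition (ii) is a transverse analogue of the fact that invariant KY $2$-forms in dimension four are parallel \cite[Lemma 3.7]{ABM}.

\section{$5$-dimensional Lie algebras with $\dim\zz>1$}

In this section $\dim\ggo=5$ and the center $\zz$ of $\ggo$ has dimension greater than one. The facts $\zz\perp\xi$ and $\dim\zz=2$ in the following lemma correspond to \cite[Lemmas 4.1 and 5.1]{HO}.

\begin{lem}\label{flat}
If $T$ is a strict CKY tensor on $\ggo$, then $\dim\zz=2$, $\hh=\zz\oplus T\zz$ and $[\hh,\hh]\subset\RR\xi$.
\end{lem}

\begin{proof}
Let $z\in\zz$. By \eqref{koszul}, the skew-symmetric operator $\nabla_z$ vanishes on $\zz$, so its image is orthogonal to $\zz$. Equation \eqref{cky} with $x=y=z$ reads
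\[
\nabla_zTz=\|z\|^2\xi-\theta(z)z .
\]
Taking $z\ne0$ in $\zz\cap\ker\theta$ shows that $\xi\perp\zz$. Hence $\nabla_zTz=\|z\|^2\xi$ for all $z\in\zz$, so $Tz\notin\zz$ when $z\neq0$. Thus $\zz\oplus T\zz$ is a subspace of $\hh$ of dimension $2\dim\zz\ge4$, and it equals $\hh$.

It follows that an endomorphism of $\hh$ which commutes with $T$ and vanishes on $\zz$ is zero. By Proposition \ref{criterion}(ii) this applies to $\nabla^\hh_z$ for $z\in\zz$. It then applies to $\nabla^\hh_x$ for every $x\in\hh$, because $\nabla^\hh_xz=\nabla^\hh_zx=0$. So $\nabla^\hh=0$, and $[x,y]=\nabla_xy-\nabla_yx\in\RR\xi$ for $x,y\in\hh$.
\end{proof}

For $r,s>0$, let $\ggo_{r,s}$ be the metric Lie algebra with orthonormal basis $\{\xi,z_1,z_2,x,y\}$, with $z_1,z_2$ central and
\begin{equation}\label{grs}
[\xi,x]=rz_1+ay,\qquad[\xi,y]=rz_2-ax,\qquad[x,y]=s\xi,\qquad a=s-\frac{r^2}{s}.
\end{equation}
The Jacobi identity needs checking only on $(\xi,x,y)$, where each of its terms is zero. The three brackets are linearly independent, so the center is $\Span\{z_1,z_2\}$. In terms of the dual basis, put
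\begin{equation}\label{omega}
\omega_{r,s}=\frac{2(s^2+2r^2)}{r^2s}\,z^1\wedge z^2+\frac2r\,(z^1\wedge x^*+z^2\wedge y^*)+\frac4s\,x^*\wedge y^* .
\end{equation}

These are the normal forms of \cite[Lemma 5.2]{HO}. The block notation and the relation $AQ=2I$ below also occur there.

\begin{lem}\label{solve}
Let $\omega$ be a strict CKY $2$-form on $\ggo$ with associated unit vector $\xi$, and let $V=\hh\cap\zz^\perp$. Let $\{x,y\}$ be any orthonormal basis of $V$ with $\theta([x,y])\ge0$. Then \eqref{grs} holds for some $r,s>0$ and some orthonormal basis $\{z_1,z_2\}$ of $\zz$, and $\omega=\omega_{r,s}$.

Conversely, $\omega_{r,s}$ is a strict CKY $2$-form on $\ggo_{r,s}$ for all $r,s>0$.
\end{lem}

\begin{proof}
Choose any orthonormal basis of $\zz$, and let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Both $D$ and $\Omega$ vanish on $\zz$, while $K$ and $T$ are skew-symmetric. So, with respect to $\hh=\zz\oplus V$,
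\[
P=\begin{pmatrix}0&0\\A^t&C\end{pmatrix},\qquad
K=\begin{pmatrix}0&A\\-A^t&kJ\end{pmatrix},\qquad
T=\begin{pmatrix}mJ&-Q^t\\Q&\ell J\end{pmatrix},
\]
with $k,\ell,m\in\RR$ and $2\times2$ matrices $A,C,Q$. The four blocks of $KT+2TP=-2I$ are
\begin{align}
AQ-2(AQ)^t&=-2I,\label{b1}\\
(QA)^t-k\ell I+2\ell JC&=-2I,\label{b2}\\
\ell AJ-2Q^tC&=0,\label{b3}\\
-mA^tJ+kJQ+2\ell JA^t&=0.\label{b4}
\end{align}
We solve them in this order.

By \eqref{b1}, the skew-symmetric part of $AQ$ vanishes and $AQ=2I$. Hence also $QA=2I$.

Now \eqref{b2} reads $2\ell JC=(k\ell-4)I$. This forces $\ell\ne0$ and $C=cJ$ with $\ell(k+2c)=4$. The $V$-block of $D=K+P$ is then $(k+c)J$, and that of $\Omega=P-D^t$ is $(k+2c)J$. Put $s=k+2c=\theta([x,y])$. Then $s>0$ and $\ell=4/s$.

Next, \eqref{b3} reads $\ell A=2cQ^t$. Multiplying on the right by $A^t$ gives $\ell AA^t=4cI$. Since $A$ is invertible, $AA^t=r^2I$ with $r>0$, and $c=r^2/s$. Thus $z_1=Ax/r$ and $z_2=Ay/r$ form an orthonormal basis of $\zz$. We pass to this basis, so that $A=rI$ and $Q=\frac2rI$.

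Finally, \eqref{b4} reads $m=2k/r^2+2\ell$. Altogether,
\begin{equation}\label{values}
A=rI,\quad Q=\frac2rI,\quad C=\frac{r^2}{s}J,\quad k=s-\frac{2r^2}{s},\quad \ell=\frac4s,\quad m=\frac{2(s^2+2r^2)}{r^2s}.
\end{equation}
Since $k+c=a$ and $[\hh,\hh]\subset\RR\xi$, these values give \eqref{grs} and \eqref{omega}.

Conversely, on $\ggo_{r,s}$ we have $[\xi,\hh]\subset\hh$, and $\nabla^\hh=0$ by \eqref{koszul} because $[\hh,\hh]\subset\RR\xi$. The blocks of $P$, $K$ and $T$ are those in \eqref{values}, and they satisfy \eqref{b1}--\eqref{b4}. So Proposition \ref{criterion} applies.
\end{proof}

\begin{lem}\label{unique}
The metric Lie algebra $\ggo_{r,s}$ determines $r$ and $s$. Its strict CKY $2$-forms are the non-zero multiples of $\omega_{r,s}$.
\end{lem}

\begin{proof}
By \eqref{grs}, $\RR\xi=[\ggo,\ggo]\cap\zz^\perp$. So $\pm\xi$ and $V$ depend only on the metric Lie algebra. For any orthonormal basis $\{x,y\}$ of $V$ we have $s=\|[x,y]\|$, and $r$ is the length of the $\zz$-component of $[\xi,x]$. This proves the first claim.

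By Lemma \ref{solve}, the associated vector of any strict CKY $2$-form spans $[\ggo,\ggo]\cap\zz^\perp$. After rescaling the form, this vector is $\xi$. Apply Lemma \ref{solve} with the basis $\{x,y\}$ of \eqref{grs}. The brackets determine $z_1$ and $z_2$, so the form is $\omega_{r,s}$.
\end{proof}

\subsection{Classification}
It remains to name the Lie algebras $\ggo_{r,s}$. We use the bases of \cite[Section 5.1]{HO}.

\subsubsection{Case $r=s$}
Here $a=0$. The vectors $E=r\xi$, $Z_i=-r^2z_i$, $X=x$, $Y=y$ satisfy
\[
[X,E]=Z_1,\qquad[Y,E]=Z_2,\qquad[X,Y]=E .
\]
This is the $3$-step nilpotent Lie algebra $L_{5,9}$. In the basis $\{E,Z_1,Z_2,X,Y\}$ the metric is $\ip_r=\operatorname{diag}(r^2,r^4,r^4,1,1)$.

\subsubsection{Case $r\ne s$}
Let $\varepsilon$ be the sign of $a$, and let $b=\sqrt{|a|^3s}=|s^2-r^2|^{3/2}/s$. The vectors $\bar X=rz_1+ay$ and $\bar Y=rz_2-ax$ satisfy $[\xi,\bar X]=a\bar Y$, $[\xi,\bar Y]=-a\bar X$ and $[\bar X,\bar Y]=a^2s\xi$. So for $E=-\xi/|a|$, $Z_i=z_i$, $X=\bar X/b$, $Y=-\varepsilon\bar Y/b$ we get
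\[
[E,X]=Y,\qquad[Y,E]=X,\qquad[X,Y]=\varepsilon E .
\]
This is $\RR^2\times\mathfrak{su}(2)$ if $s>r$, and $\RR^2\times\mathfrak{sl}(2,\RR)$ if $s<r$. We denote the metric by $\ip_{r,s}$. Its non-zero entries in this basis are
\[
\|E\|^2=\frac1{a^2},\quad\|Z_i\|^2=1,\quad\|X\|^2=\|Y\|^2=\frac{r^2+a^2}{b^2},\quad\la Z_1,X\ra=\frac rb,\quad\la Z_2,Y\ra=-\frac{\varepsilon r}{b}.
\]
For $\omega=\omega_{r,s}$, formula \eqref{omega} gives $\omega(z_1,\bar X)=\omega(z_2,\bar Y)=0$ and
\begin{equation}\label{barvalues}
\omega(z_1,\bar Y)=-\omega(z_2,\bar X)=rm-\frac{2a}r=\frac{6r}s,\qquad
\omega(\bar X,\bar Y)=r^2m-4a+\frac{4a^2}s=\frac{2(s^4+2r^4)}{s^3}.
\end{equation}

Lemmas \ref{solve} and \ref{unique}, rewritten in these bases, are the main theorem.

\begin{thm}[{\cite[Theorem 5.4]{HO}}]\label{main}
A $5$-dimensional metric Lie algebra with $\dim\zz>1$ carries a strict CKY tensor if and only if it is isometrically isomorphic to a member of Table \ref{t1}. No two members of the table are isometrically isomorphic. On each of them the strict CKY tensor is unique up to scaling, and it is the one shown.
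\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lll}
\hline\hline
Metric Lie algebra & Parameters & Strict CKY $2$-form\\
\hline\hline
$(L_{5,9},\ip_r)$ & $r>0$ &
$6r^3Z^1\wedge Z^2-2r(Z^1\wedge X^*+Z^2\wedge Y^*)+\frac4rX^*\wedge Y^*$\\
\hline
$(\RR^2\times\mathfrak{su}(2),\ip_{r,s})$ & $s>r>0$ &
$mZ^1\wedge Z^2-m'(Z^1\wedge Y^*+Z^2\wedge X^*)-m''X^*\wedge Y^*$\\
\hline
$(\RR^2\times\mathfrak{sl}(2,\RR),\ip_{r,s})$ & $r>s>0$ &
$mZ^1\wedge Z^2+m'(Z^1\wedge Y^*-Z^2\wedge X^*)-m''X^*\wedge Y^*$\\
\hline
\end{tabular}
\medskip
\caption{The forms are written in the basis dual to $\{E,Z_1,Z_2,X,Y\}$, with $m=\frac{2(s^2+2r^2)}{r^2s}$, $m'=\frac{6r}{|s^2-r^2|^{3/2}}$ and $m''=\frac{2(s^4+2r^4)}{s(s^2-r^2)^3}$.}
\label{t1}
\end{table}

\begin{rem}\label{misprint}
In \cite[Table 3]{HO} the numerator of $m''$ is printed as $2(s^2+2r^2)$. By \eqref{barvalues} it should be $2(s^4+2r^4)$. The form \eqref{omega} is stated correctly in \cite{HO}.
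\end{rem}

\section{$5$-dimensional Lie algebras with $\xi\in\zz$}

Suppose now that $\dim\ggo=5$ and that the unit vector $\xi$ is central. Then $\hh\cong\ggo/\RR\xi$ is a metric Lie algebra with Levi-Civita connection $\nabla^\hh$. Since $D=0$, we have $P=\Omega=-K$. Condition (iii) of Proposition \ref{criterion} becomes $\Omega T-2(\Omega T)^t=2I$, that is,
\begin{equation}\label{extension}
\Omega=-2T^{-1}\quad\text{on }\hh .
\end{equation}
In particular $\zz=\RR\xi$. Condition (ii) says that $T$ is parallel on $\hh$.

Conversely, let $T$ be an invertible parallel skew-symmetric tensor on a $4$-dimensional metric Lie algebra $\hh$. The $2$-form of $-2T^{-1}$ is parallel, hence closed. It therefore defines a central extension of $\hh$, on which $T$ is a strict CKY tensor by Proposition \ref{criterion}. This recovers the construction of \cite[Theorems 4.6 and 4.8]{AD} in dimension five.

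We must classify the pairs $(\hh,T)$. Until Theorem \ref{central}, brackets and $\nabla$ are those of $\hh$. Write $T=JR$ with $R=(-T^2)^{1/2}$. The commuting operators $J$ and $R$ are polynomials in $T$, so they are parallel, and $(\hh,J)$ is a K\"ahler Lie algebra. We start from a one-dimensional ideal, as is usual in the theory of normal $j$-algebras \cite{PS}.

\begin{lem}\label{ideal}
A $4$-dimensional K\"ahler Lie algebra $(\hh,J)$ has a one-dimensional ideal.
\end{lem}

\begin{proof}
If $\hh$ is not solvable, its Levi factor has dimension three and its radical is such an ideal. Let $\hh$ be solvable, and suppose that there is no such ideal. By Lie's theorem there is a non-zero $v\in\hh\otimes\CC$ with $[x,v]=\chi(x)v$ for all $x\in\hh$, and $\chi$ cannot be real-valued. The real and imaginary parts of $v$ span an ideal $\aaa\cong\CC$, on which $\ad_x$ is multiplication by $\chi(x)$. Note that $\aaa\subset[\hh,\hh]\subset\ker\chi$.

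If $\dim\ker\chi=3$, then $\ker\chi$ is abelian, since $\aaa$ is central in it and has codimension one. For $x\notin\ker\chi$, a real eigenvector of $\ad_x$ in $\ker\chi$ then spans an ideal. So $\ker\chi=\aaa$, and $\chi$ maps $\aaa^\perp$ onto $\CC$.

Take $x$ with $\chi(x)=1$. The closed form $\sigma=\la J\cdot,\cdot\ra$ satisfies $0=\mathrm d\sigma(x,u,u')=-2\sigma(u,u')$ for $u,u'\in\aaa$. Hence $J\aaa=\aaa^\perp$. Now take $e\in\aaa^\perp$ with $\chi(e)=i$. Since $e\perp[\hh,\hh]$, we have $\nabla_ee=0$, and so $\nabla_eJe=0$. As $Je\in\aaa$, the vector $u=[e,Je]$ satisfies $[e,u]=-Je$. Then \eqref{koszul} gives the contradiction
\[
0=2\la\nabla_eJe,u\ra=\|u\|^2+\|Je\|^2 .\qedhere
\]
\end{proof}

Let $f$ be a unit vector spanning an ideal, and put $e=-Jf$, $U=\Span\{e,f\}$ and $W=U^\perp$. If $\hh$ is abelian, we choose $f$ to be an eigenvector of $R$.

\begin{lem}\label{kahler}
There are $\lambda,\mu,\kappa\in\RR$ and $p,q\in W$ such that, for every unit vector $w\in W$,
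\begin{equation}\label{brackets}
\begin{aligned}
{}[e,f]&=\lambda f,&[e,w]&=\la p,w\ra e+2\la Jp,w\ra f+(\mu+\kappa J)w,\\
[w,f]&=\la p,w\ra f,\qquad&[w,Jw]&=2\mu f+q,
\end{aligned}
\end{equation}
and one of the following holds:
\[
\text{\rm(I)}\ \ p=0,\ \mu=0,\ \kappa q=0;\qquad
\text{\rm(II)}\ \ p=q=0,\ \lambda=2\mu\ne0;
\]
\[
\text{\rm(III)}\ \ q=2Jp\ne0,\ \lambda=\mu=\kappa=0 .
\]
Moreover, $R$ acts by positive scalars $a_1$ on $U$ and $a_2$ on $W$, with $a_1=a_2$ in cases {\rm(II)} and {\rm(III)}. Conversely, all such data define a metric Lie algebra on which $T=JR$ is parallel.
\end{lem}

\begin{proof}
Write $[x,f]=\la\lambda e+p,x\ra f$ with $p\in W$. Then $\nabla_ff=\lambda e+p$ by \eqref{koszul}. Since $\nabla_f$ is skew-symmetric and commutes with $J$, there is $\mu\in\RR$ with
\[
\nabla_fe=-\lambda f-Jp,\qquad\nabla_fw=\la Jp,w\ra e-\la p,w\ra f-\mu Jw .
\]
From $\nabla_xf=\nabla_fx+[x,f]$ and $\nabla_xe=-J\nabla_xf$ we obtain
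\[
\nabla_ef=-Jp,\quad\nabla_wf=\la Jp,w\ra e-\mu Jw,\quad\nabla_ee=-p,\quad\nabla_we=-\la Jp,w\ra f-\mu w .
\]
The $W$-block of $\nabla_x$ is $\beta(x)J$ for a linear form $\beta$ with $\beta(f)=-\mu$. Put $\beta(e)=\kappa$ and $\beta(w)=-\la q,w\ra$. Then
\[
\nabla_xw=-\la\nabla_xe,w\ra e-\la\nabla_xf,w\ra f+\beta(x)Jw,
\]
and $[x,y]=\nabla_xy-\nabla_yx$ gives \eqref{brackets}. For arbitrary $\lambda,\mu,\kappa,p,q$ these formulas define skew-symmetric operators $\nabla_x$ commuting with $J$. So the only constraint on the data is the Jacobi identity.

For triples containing $f$, this identity says that $\lambda e+p$ is orthogonal to all brackets:
\begin{equation}\label{j1}
(\lambda+\mu-\kappa J)p=0,\qquad\la p,q\ra=0 .
\end{equation}
In particular $\kappa p=0$. Choose $w$ with $p=\|p\|w$. Given \eqref{j1}, the two sides of the remaining identity are
\begin{align*}
[e,[w,Jw]]&=2(\mu\lambda+\la Jp,q\ra)f+(\mu+\kappa J)q,\\
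[[e,w],Jw]+[w,[e,Jw]]&=4(\|p\|^2+\mu^2)f+\mu Jp+2\mu q .
\end{align*}
They agree exactly when
\begin{equation}\label{j2}
\mu(\lambda-2\mu)+\la Jp,q\ra=2\|p\|^2,\qquad(\kappa J-\mu)q=\mu Jp .
\end{equation}
If $p=0$, the solutions are (I) and (II). If $p\ne0$, then $\kappa=0$ and $\lambda=-\mu$, so $\la Jp,q\ra=2\|p\|^2+3\mu^2>0$ and $\mu(q+Jp)=0$. Pairing the last equation with $Jp$ gives $\mu=0$. Then $q=2Jp$, which is (III).

We turn to $R$. If $\hh$ is not abelian, some $\nabla_x$ acts on $U$ and $W$ by two different multiples of $J$:
\begin{itemize}
\item if $p=0$ and $\lambda\ne\mu$, take $x=f$, with multiples $-\lambda$ and $-\mu$;
\item if $p=0$ and $\lambda=\mu$, then $\lambda=\mu=0$; take $x$ with $\beta(x)\ne0$, with multiples $0$ and $\beta(x)$;
\item if $p\neq0$, take $x=Jp$, with multiples $-\|p\|^2$ and $-2\|p\|^2$.
\end{itemize}
Since $R$ commutes with $J\nabla_x$, it preserves $U$ and $W$. In the abelian case this holds by the choice of $f$. Being positive and commuting with $J$, the operator $R$ is a positive scalar on each plane. Finally, an operator of this kind with $a_1\ne a_2$ is parallel exactly when every $\nabla_x$ preserves $U$, that is, when $p=0$ and $\mu=0$.
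\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 3.2]{HO}}]\label{central}
A $5$-dimensional metric Lie algebra carries a strict CKY tensor with central associated vector if and only if it is isometrically isomorphic to a member of Table \ref{t2}. No two members of the table are isometrically isomorphic. On each of them this tensor is unique up to scaling, and its $2$-form is $a_1\,e^1\wedge f^1+a_2\,e^2\wedge f^2$.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline\hline
 & Lie brackets & Parameters\\
\hline\hline
(I) & $[e_1,f_1]=\lambda_1f_1+\frac2{a_1}\xi$ & $a_1,a_2>0$, $\lambda_1,\lambda_2\ge0$, and\\
 & $[e_2,f_2]=\lambda_2f_2+\frac2{a_2}\xi$ & either $\kappa>0$, $\lambda_2=0$,\\
 & $[e_1,e_2]=\kappa f_2$,\quad $[e_1,f_2]=-\kappa e_2$ & or $\kappa=0$, $\lambda_1\le\lambda_2$ ($a_1\ge a_2$ if $\lambda_1=\lambda_2$)\\
\hline
(II) & $[e_1,f_1]=[e_2,f_2]=2\mu f_1+\frac2c\xi$ & $a_1=a_2=c>0$\\
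 & $[e_1,e_2]=\mu e_2+\kappa f_2$,\quad $[e_1,f_2]=\mu f_2-\kappa e_2$ & $\mu>0$, $\kappa\ge0$\\
\hline
(III) & $[e_1,f_1]=\frac2c\xi$,\quad $[e_2,f_2]=2\rho f_2+\frac2c\xi$ & $a_1=a_2=c>0$\\
 & $[e_1,e_2]=\rho e_1$,\quad $[e_1,f_2]=2[e_2,f_1]=2\rho f_1$ & $\rho>0$\\
\hline
\end{tabular}
\medskip
\caption{The basis $\{e_1,f_1,e_2,f_2,\xi\}$ is orthonormal, and the brackets not shown vanish.}
\label{t2}
\end{table}

\begin{proof}
Put $e_1=e$, $f_1=f$ and $f_2=Je_2$, where $e_2\in W$ is a unit vector. In case (I) choose it so that $q=\lambda_2f_2$ with $\lambda_2\ge0$, and put $\lambda_1=\lambda$. In case (III) choose it so that $p=\rho e_2$ with $\rho>0$. Then \eqref{brackets} and \eqref{extension} give the brackets in the table.

In (I) and (II), changing the signs of $e_1,f_1$ makes $\lambda\geq0$. Changing the signs of $f_1,f_2,\xi$ and $T$ reverses $\kappa$ and no other parameter. In (I) with $\kappa=0$ the two planes can be exchanged. This gives the stated ranges. The converse follows from Lemma \ref{kahler}, and the uniqueness of $T$ from \eqref{extension} and $\zz=\RR\xi$.

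An isometric isomorphism sends $\xi$ to $\pm\xi$. By \eqref{extension}, it induces an isometric isomorphism of the quotients $\hh$ which respects $R$. So it is enough to recover the parameters from $(\hh,\ip,R)$.

The derived algebra $[\hh,\hh]$ is abelian in (I), and is non-abelian of dimension three in (II) and (III). In the latter cases, let $v$ be its unit normal with $\operatorname{tr}\ad_v>0$. The eigenvalues of $\ad_v$ on $[\hh,\hh]$ are $2\mu,\mu\pm i\kappa$ in (II) and $2\rho,\pm\rho$ in (III). They determine the family and its parameters, together with $R=cI$.

In (I), some $\ad_x$ has a non-real eigenvalue exactly when $\kappa>0$. In that case the eigenvalues of $\ad_x$ are $\la x,e_1\ra$ times $0,\lambda_1,\pm i\kappa$. This determines $\pm e_1$, $\lambda_1$ and $\kappa$, and then $R$ gives $a_1$ and $a_2$. If $\kappa=0$, the quadratic forms $\operatorname{tr}(\ad_x^t\ad_x)$ and $\la Rx,x\ra$ are both diagonal, with entries $\lambda_j^2$ and $a_j$ on $\Span\{e_j,f_j\}$. So they determine the pairs $(\lambda_j,a_j)$ up to order.
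\end{proof}

\begin{rem}\label{dictionary}
The eight rows of \cite[Table 1]{HO} are recovered by normalizing their bases and, where needed, reversing $\kappa$ as above. In the notation used there, and with $\tau=t^{-1/2}$:
\begin{itemize}
\item $\RR^4$, $\RR\times\mathfrak e(2)$, $\RR^2\times\aff(\RR)$, $\mathfrak r'_{4,\lambda,0}$ and $\aff(\RR)\times\aff(\RR)$ give family (I), with $(\lambda_1,\lambda_2,\kappa)$ equal to $(0,0,0)$, $(0,0,\tau)$, $(0,\tau,0)$, $(\lambda\tau,0,\tau)$ and $(\tau,\tau/\sqrt s,0)$;
\item $\mathfrak d_{4,1/2}$ and $\mathfrak d'_{4,\delta/2}$ give family (II), with $2\mu=\tau$, and $\kappa=0$ or $\kappa=\tau/\delta$;
\item $\mathfrak d_{4,2}$ gives family (III), with $2\rho=\tau$; the basis of \cite{HO} is $\sqrt t\,(-f_2,e_2,e_1,f_1)$.
\end{itemize}
For the uniqueness statement, two ranges in that table must be reduced. The row of $\RR^4$ needs $a_1\ge a_2$, since the planes can be exchanged. The row of $\mathfrak d'_{4,\delta/2}$ needs $c>0$, since $\xi\mapsto-\xi$ changes the sign of $c$.
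\end{rem}

\section{The space of CKY $2$-forms}

The following statement combines \cite[Theorems 6.2 and 6.5]{HO}. The first of these is proved there by a case-by-case computer calculation.

\begin{thm}
On each metric Lie algebra in Table \ref{t1} or Table \ref{t2}, the space of CKY $2$-forms is one-dimensional, and the only KY $2$-form is zero. The strict CKY $2$-forms are closed for Table \ref{t2} and are not closed for Table \ref{t1}.
\end{thm}

\begin{proof}
Let $T$ be the tensor found above, with associated unit vector $\xi$. By Lemma \ref{unique} or by \eqref{extension}, it is the only CKY tensor with this associated vector. Let $T'$ be any CKY tensor, with associated vector $\xi'$. It suffices to show that $\xi'=t\xi$ for some $t\in\RR$. Indeed, $T'+(1-t)T$ then has associated vector $\xi$, so $T'=tT$.

For Table \ref{t1} this follows from Lemma \ref{unique}. For Table \ref{t2}, let $u$ be the $\hh$-component of $\xi'$. Lemma \ref{basic}(ii), applied to $T$, $T'$ and $T+T'$, gives $T'\xi=-Tu$. Equation \eqref{cky} for $T'$ with $x=y=\xi$ gives $\nabla_\xi T'\xi=u$. But $\nabla_\xi=T^{-1}$ on $\hh$, by \eqref{nablaxi} and \eqref{extension}. Hence $u=-u$, and $u=0$.

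For Table \ref{t2}, the form $\omega$ is the pull-back of a parallel form on $\ggo/\RR\xi$, so it is closed. On $\ggo_{r,s}$ we have $\mathrm d\omega(z_2,\xi,x)=\omega(z_2,[\xi,x])=-rm+2a/r=-6r/s\neq0$.
\end{proof}

\end{document}
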